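# The norm of the Hilbert matrix on analytic tent spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\sigma=1/p+1/q<1$. We show that the Hilbert matrix on the analytic tent space $AT^q_p$ has essential norm and spectral radius $\pi/\sin\pi\sigma$, and that its norm is at most an absolute multiple of this number. This proves the upper estimate conjectured by Aguilar-Hernández, Galanopoulos and de la Rosa, without their restriction $p>2$. In a large range of indices we show that the norm is exactly $\pi/\sin\pi\sigma$. We also characterize the Hankel moment matrices that act between two such spaces.

## 1. Introduction

Throughout, $1<p,q<\infty$ and
$$a=\frac1p,\qquad b=\frac1q,\qquad \sigma=a+b .$$
For $0<\sigma<1$ put
$$\beta=\beta(\sigma)=\frac{\pi}{\sin\pi\sigma}=\int_0^\infty\frac{\lambda^{-\sigma}}{1+\lambda}\,d\lambda .$$

Let $\Gamma$ be the interior of the convex hull of $\{|z|\le\frac12\}\cup\{1\}$. The space $AT^q_p$ consists of the analytic functions on the unit disc $\mathbb D$ with
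$$\|f\|=\Big(\int_{\mathbb T}\Big(\int_\Omega|f(\eta\zeta)|^p\,d\nu(\eta)\Big)^{q/p}\frac{|d\zeta|}{2\pi}\Big)^{1/q}<\infty .$$
There are two standard choices of $(\Omega,\nu)$, and they give equivalent norms [2, Proposition 3.1].

* The **conical norm** has $\Omega=\Gamma$ and $d\nu=c\,dA(\eta)/(1-|\eta|^2)$. We choose $c$ so that $\nu(\Gamma)=1$, which does not affect operator norms.
* The **radial norm** has $\Omega=(0,1)$ and $d\nu=dr$. This is the norm $\rho_{p,q}$ of the space $RM(p,q)$ of [1].

For a finite positive Borel measure $\mu$ on $[0,1)$ with moments $\mu_n$, let
$$\mathcal H_\mu f(z)=\sum_{n\ge0}\Big(\sum_{k\ge0}\mu_{n+k}\hat f(k)\Big)z^n,\qquad \mathcal I_\mu f(z)=\int_0^1\frac{f(t)}{1-tz}\,d\mu(t).$$
Lebesgue measure gives the Hilbert matrix $\mathcal H$. We say that $\mathcal H_\mu$ *maps $X$ into $Y$* if, for every $f\in X$, the inner series converge and $\mathcal H_\mu f\in Y$.

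### Previous results

The norm of $\mathcal H$ is $\pi/\sin(\pi/q)$ on the Hardy space $H^q$ [5, 6] and $\pi/\sin(2\pi/p)$ on the Bergman space $A^p$, $p>2$ [4, 6]. Essential norms on Hardy and weighted Bergman spaces were computed by Lindström, Miihkinen and Norrbo [8]. Wulan, Zhou and Zhu [11] showed that the corresponding formula for the norm fails on some weighted Bergman spaces.

To my knowledge, the best results on tent spaces are those of Aguilar-Hernández, Galanopoulos and de la Rosa [3]. For $\sigma<1$ they prove that $\mathcal I_\mu$ is bounded (compact) on $AT^q_p$ exactly when $\mu$ is a Carleson (vanishing Carleson) measure, and that the inner series of $\mathcal H$ converge. Under the additional hypothesis $p>2$ they obtain the same characterization for $\mathcal H_\mu$. For $p>2$ and $p\ne q$ they prove
$$\beta(\sigma)\lesssim\|\mathcal H\|\lesssim\int_0^1t^{1/q-1}(1-t)^{-\sigma}\,dt. \tag{1}$$
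They conjecture that $\beta(\sigma)$ is also the correct upper estimate. The integral in (1) exceeds $q$, so the ratio of the two bounds is unbounded as $q\to\infty$ with $p$ fixed. They also ask whether $\sum|\hat f(k)|/(k+1)$ converges for all $f\in AT^q_p$ when $p\le2$.

### New results

**Theorem A.** *Let $\sigma<1$. Then $\mathcal H$ is bounded on $AT^q_p$, and the following hold.*

1. *In both norms, $\beta(\sigma)\le\|\mathcal H\|\le C\beta(\sigma)$, where $C$ is an absolute constant.*
2. *In both norms, the essential norm and the spectral radius of $\mathcal H$ equal $\beta(\sigma)$.*
3. *In the radial norm, $\|\mathcal H\|=\beta(\sigma)$ whenever $q\ge\min\{5,\,p(p-1)\}$. This includes the whole range $p\le2$.*
4. *In the conical norm, $\|\mathcal H\|=\beta(\sigma)$ whenever $\sigma\le1/8$.*

Part 1 proves the conjectured form of (1) for all admissible indices, with constants independent of $p$ and $q$. I do not decide whether the norm equals $\beta(\sigma)$ outside the ranges in parts 3 and 4.

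Put $t_j=1-2^{-j}$ and $I_j=[t_j,t_{j+1})$ for $j\ge0$.

**Theorem B.** *Let $p,q,\tilde p,\tilde q\in(1,\infty)$ be arbitrary, and let $\tilde\sigma=1/\tilde p+1/\tilde q$. Then $\mathcal H_\mu$ maps $AT^q_p$ into $AT^{\tilde q}_{\tilde p}$ if and only if*
$$(Sc)_k=2^{k(1-\tilde\sigma)}\sum_{j\ge k}2^{j\sigma}\mu(I_j)\,c_j$$
*defines a bounded operator $S:\ell^q\to\ell^{\tilde q}$. In that case $\mathcal H_\mu=\mathcal I_\mu$ and $\|\mathcal H_\mu\|\asymp\|S\|$.*

*If $\tilde\sigma<1$, the condition is equivalent to*
$$(d_j)\in\ell^\kappa,\qquad d_j=2^{j(1+\sigma-\tilde\sigma)}\mu(I_j),\qquad \frac1\kappa=\max\Big\{0,\frac1{\tilde q}-\frac1q\Big\},$$
*and $\mathcal H_\mu$ is compact if and only if, in addition, $d_j\to0$.*

When the two spaces coincide, $d_j=2^j\mu(I_j)$. Hence the Carleson and vanishing Carleson characterizations of [3, Theorem 1.6] hold for all $\sigma<1$. The proof in [3] uses absolute convergence of the inner series. The next result shows that this fails for $p\le2$, answering the question above.

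**Proposition C.** *There is a function $f$ that belongs to $AT^q_p$ for all $p\le2$ and all $q$, and satisfies $\sum|\hat f(k)|/(k+1)=\infty$.*

As in Diamantopoulos and Siskakis [5], we estimate the norm by deforming the path of integration. Their composition operators preserve neither radii nor cones. We instead use paths written as a product of a function of $\eta$ and a function of $\zeta$, so that the two integrations in the mixed norm can be handled separately.

## 2. Preliminaries

We write $\|\cdot\|$ for the $L^q(\mathbb T;L^p(\nu))$ norm of any function of $(\eta,\zeta)$. A function of $z$ is regarded as a function of $\eta\zeta$. Put
$$U_f(w)=\Big(\int_\Omega|f(\eta w)|^p\,d\nu(\eta)\Big)^{1/p}.$$

By Hölder's inequality and the monotonicity of integral means, $\|f\|\ge\nu\{|\eta|\ge R'\}\,M_1(R',f)$ for $R'<1$. Cauchy's formula then gives
$$\sup_{|z|\le R}|f(z)|\le C_R\|f\|\qquad(R<1), \tag{2}$$
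with $C_R$ independent of $p,q$. Thus $AT^q_p$ is a closed subspace of a reflexive space. In particular, a bounded sequence that tends to zero pointwise is weakly null.

The vector-valued M. Riesz theorem states that Fourier series converge in norm in $L^q(\mathbb T;L^p(\nu))$ for $1<p,q<\infty$; see [7, Chapters 4–5]. The Fourier series of $\zeta\mapsto f(\eta\zeta)$ is $\sum\hat f(k)\eta^k\zeta^k$. Therefore
$$\text{the Taylor series of each } f\in AT^q_p \text{ converges to } f \text{ in norm.} \tag{3}$$

For $0<r<1$, the dilation $D_rf(z)=f(rz)$ is a Poisson convolution in $\zeta$, hence a contraction. It is compact by (2) and Montel's theorem.

If $1<s\le\min(p,q)$, Minkowski's inequality in $L^{q/s}(L^{p/s})$ gives
$$\Big\|\Big(\int|g_\lambda|^s\,d\omega(\lambda)\Big)^{1/s}\Big\|\le\Big(\int\|g_\lambda\|^s\,d\omega(\lambda)\Big)^{1/s} \tag{4}$$
for every finite positive measure $\omega$.

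For $\lambda>0$ let
$$\varphi_\lambda(z)=\frac1{1+\lambda(1-z)} .$$
This function maps $\overline{\mathbb D}\setminus\{1\}$ into $\mathbb D$. The following lemma is a vector-valued form of an estimate from [5].

**Lemma 1.** *For every polynomial $f$,*
$$\int_{\mathbb T}|\varphi_\lambda(\zeta)|^2\,U_f(\varphi_\lambda(\zeta))^q\,\frac{|d\zeta|}{2\pi}\le\frac{\|f\|^q}{\lambda}.$$

*Proof.* Write $\varphi_\lambda^{k+1}=\sum_nc_{nk}z^n$. Then $c_{nk}\ge0$ and $\sum_nc_{nk}=1$. Also $\sum_kc_{nk}=1/\lambda$, because $\sum_k\varphi_\lambda^{k+1}=1/(\lambda(1-z))$. The Cauchy–Schwarz inequality yields
$$\|\varphi_\lambda\cdot(G\circ\varphi_\lambda)\|_{H^2}^2\le\lambda^{-1}\|G\|_{H^2}^2\qquad(G\in H^2).$$

Let $f\ne0$. The function $U_f$ is continuous on $\overline{\mathbb D}$ and positive on $\mathbb T$. It is the norm of an analytic $L^p(\nu)$-valued function, so $\log U_f$ is subharmonic. If $G$ is outer with $|G|^2=U_f^q$ on $\mathbb T$, then $U_f^q\le|G|^2$ in $\mathbb D$. Apply the last display to this $G$. ∎

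## 3. Proofs of Theorem B and Proposition C

In this section we use the radial norm, and implicit constants may depend on the indices. For $k\ge0$ let
$$E_k=\{z\in\mathbb D:2^{-k}<|1-z|\le2^{1-k}\}.$$
Since $|1-tz|\ge\max\{1-t,\frac12|1-z|\}$, we have
$$|1-tz|\ge2^{-\min(j,k)-1}\qquad(t\in I_j,\ z\in E_k). \tag{5}$$

**Lemma 2.**

(a) *For $f\in AT^q_p$, the sequence $c_j(f)=2^{-j\sigma}\sup_{I_j}|f|$ satisfies $\|c(f)\|_{\ell^q}\lesssim\|f\|$.*

(b) *For continuous $F$ on $\mathbb D$, $\|F\|\lesssim\|(2^{-k\sigma}\sup_{E_k}|F|)_k\|_{\ell^q}$.*

Part (a) is an embedding of the type studied by Luecking [9]. We give a direct proof.

*Proof.* (a) For $j<3$ use (2). For $j\ge3$ and $t\in I_j$, the disc with centre $t$ and radius $2^{-j-2}$ lies in $\{re^{i\theta}:0<1-r<2^{1-j},\ |\theta|<2^{-j}\}$. The mean value property and Hölder's inequality give
$$|f(t)|\lesssim2^{j(1+a)}\int_{|\theta|<2^{-j}}U_f(e^{i\theta})\,d\theta .$$
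Let $u_k$ be the $L^q$ norm of $U_f(e^{i\theta})$ on $2^{-k-1}\le|\theta|<2^{-k}$. By Hölder's inequality again,
$$c_j(f)\lesssim\sum_{k\ge j}2^{(j-k)(1-b)}u_k .$$
Young's convolution inequality finishes the proof.

(b) If $re^{i\theta}\in E_k$ with $|\theta|\le\pi$, then $1-r\le2^{1-k}$ and $|\theta|\le\pi2^{1-k}$. Hence, for $\pi2^{-n-1}<|\theta|\le\pi2^{-n}$,
$$2^{-nb}U_F(e^{i\theta})\lesssim\sum_{k\le n+1}2^{(k-n)b}\,2^{-k\sigma}\sup_{E_k}|F| .$$
Apply Young's inequality once more. ∎

**Proof of Theorem B.** Write $X=AT^q_p$ and $Y=AT^{\tilde q}_{\tilde p}$.

*Sufficiency.* Suppose $S$ is bounded. Let $f\in X$ and $c=c(f)$. Then
$$\int|f|\,d\mu\le(Sc)_0\lesssim\|S\|\,\|f\|_X .$$
So $f\mapsto\int t^nf\,d\mu$ is continuous on $X$. By (3), the series $\sum_k\mu_{n+k}\hat f(k)$ converges to $\int t^nf\,d\mu$. Thus $\mathcal H_\mu f=\mathcal I_\mu f$. By (5),
$$2^{-k\tilde\sigma}\sup_{E_k}|\mathcal I_\mu f|\lesssim2^{-k\tilde\sigma}\sum_j2^{\min(j,k)}2^{j\sigma}\mu(I_j)c_j\le\sum_{j\le k}2^{(j-k)\tilde\sigma}(Sc)_j .$$
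Lemma 2 and Young's inequality give $\|\mathcal H_\mu f\|_Y\lesssim\|S\|\,\|f\|_X$.

*Necessity.* Suppose $\mathcal H_\mu$ maps $X$ into $Y$. It is bounded, by the Banach–Steinhaus and closed graph theorems. For a finitely supported sequence $c\ge0$, put
$$f_c(z)=\sum_jc_j2^{j(\sigma-2)}(1-t_jz)^{-2}.$$
By (5),
$$2^{-k\sigma}\sup_{E_k}|f_c|\lesssim\sum_{j\le k}2^{(j-k)\sigma}c_j+\sum_{j>k}2^{(k-j)(2-\sigma)}c_j .$$
Since $0<\sigma<2$, Lemma 2(b) gives $\|f_c\|_X\lesssim\|c\|_{\ell^q}$.

The function $f_c$ is analytic on a neighbourhood of $\overline{\mathbb D}$, so $\mathcal H_\mu f_c=\mathcal I_\mu f_c$. We have $f_c\ge\frac14 2^{j\sigma}c_j$ on $I_j$, and $1-tt_k\le2^{1-k}$ for $t\ge t_k$. Hence
$$2^{-k\tilde\sigma}\mathcal H_\mu f_c(t_k)\ge\tfrac18(Sc)_k .$$
Lemma 2(a), applied in $Y$, gives
$$\|Sc\|_{\ell^{\tilde q}}\lesssim\|\mathcal H_\mu f_c\|_Y\lesssim\|\mathcal H_\mu\|\,\|c\|_{\ell^q}. \tag{6}$$

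*The case $\tilde\sigma<1$.* Here $(Sc)_k=\sum_{j\ge k}2^{(k-j)(1-\tilde\sigma)}d_jc_j$. So $\|Sc\|_{\ell^{\tilde q}}\asymp\|(d_jc_j)\|_{\ell^{\tilde q}}$ for $c\ge0$, and therefore $\|S\|\asymp\|d\|_{\ell^\kappa}$.

The restriction of $\mu$ to $[0,t_n)$ induces a compact operator, by (2) and Montel's theorem. If $d\in\ell^\kappa$ and $d_j\to0$, the norm estimate shows that these operators converge in norm to $\mathcal H_\mu$.

Conversely, let $e_j$ be the $j$-th unit vector. The sequence $f_{e_j}$ is bounded and tends to zero pointwise, so it is weakly null. If $\mathcal H_\mu$ is compact, (6) gives $d_j\lesssim\|\mathcal H_\mu f_{e_j}\|_Y\to0$. ∎

**Proof of Proposition C.** The Rudin–Shapiro polynomial $P_j$ has degree $2^j-1$, has coefficients $\pm1$, and satisfies $|P_j|\le2^{(j+1)/2}$ on $\overline{\mathbb D}$ [10]. Put $f=\sum_{j\ge1}j^{-1}z^{2^j}P_j$. Then
$$\sum_k\frac{|\hat f(k)|}{k+1}\ge\sum_j\frac1{2j}=\infty .$$
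On the other hand, for every $\zeta\in\mathbb T$,
$$\int_0^1|f(r\zeta)|^2dr\le2\sum_{j,k}\frac{2^{(j+k)/2}}{jk\,(2^j+2^k)}\le2\sum_{j,k}\frac{2^{-|j-k|/2}}{jk}<\infty .$$
So $U_f$ is bounded on $\mathbb T$ when $p\le2$. ∎

## 4. A product path and the uniform upper bound

From now on $\sigma<1$. By Theorem B, $\mathcal H$ is bounded and $\mathcal Hf(z)=\int_0^1f(t)(1-tz)^{-1}dt$. By (3), it suffices to prove upper bounds for polynomials.

For $\eta\in\Omega$ and $\zeta\in\mathbb T\setminus\{1\}$ write
$$\rho=\varphi_\lambda(\eta),\qquad\psi=\varphi_\lambda(\zeta),\qquad\alpha=\operatorname{Re}\frac1{1-\eta},\qquad h=\frac3{4\alpha}.$$
For both norms $\Omega\subset\Gamma$. The set $\Gamma$ lies in the disc with diameter $(-\frac12,1)$, so $\alpha>\frac23$ and $0<h<\frac98$. It also lies in the sector $|\arg(1-\eta)|<\pi/6$, so $\alpha\operatorname{Re}(1-\eta)=\cos^2\arg(1-\eta)\ge\frac34$. Consequently
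$$|\rho|\le\frac1{1+h\lambda},\qquad\frac{2\alpha+\lambda}{2\alpha-1}\le\frac{1+h\lambda}{1-2h/3}\le\frac4{|\rho|}. \tag{7}$$

**Lemma 3.** *For every polynomial $f$,*
$$\mathcal Hf(\eta\zeta)=\int_0^\infty m\,\rho\psi\,f(\rho\psi)\,\frac{d\lambda}{1+\lambda},$$
*where $m=m(\lambda,\eta,\zeta)$ does not depend on $f$ and satisfies*
$$|m-1|\le\frac{1+\lambda}{\lambda+\alpha-1/2}\le6 .$$

*Proof.* The path $\lambda\mapsto\rho\psi$ runs from $1$ to $0$ in $\overline{\mathbb D}$. With $u(\lambda)=1/(\rho\psi)$, Cauchy's theorem gives
$$\mathcal Hf(\eta\zeta)=\int_0^\infty\rho\psi\,f(\rho\psi)\,\frac{u'(\lambda)}{u(\lambda)-\eta\zeta}\,d\lambda .$$
The denominator factors as
$$u(\lambda)-\eta\zeta=(1-\eta)(1-\zeta)(\lambda+1)(\lambda+D),\qquad D=\frac1{1-\eta}+\frac1{1-\zeta}-1 .$$
Thus $m=1+(1+\lambda)/(\lambda+D)$. Finally, $\operatorname{Re}D=\alpha-\frac12>\frac16$. ∎

Define
$$J=|\rho|^2\ \text{ (radial norm)},\qquad J=|\rho|^2\,\frac{2\alpha-1}{2\alpha+\lambda}\ \text{ (conical norm)},\qquad W=J^a|\psi|^{2b}.$$

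**Lemma 4.** *We have $W\ge\frac14|\rho\psi|^3$, and $\|W f(\rho\psi)\|\le\lambda^{-\sigma}\|f\|$ for every polynomial $f$.*

*Proof.* By (7), $\frac14|\rho|^3\le J\le1$. This gives the first claim.

We next check that $\varphi_\lambda(\Omega)\subset\Omega$. This is clear for $\Omega=(0,1)$. For $\eta\in\Gamma$, the argument of $1+\lambda(1-\eta)$ lies between $0$ and $\arg(1-\eta)$. Since $1-\rho=\lambda(1-\eta)\rho$, both $|\arg\rho|$ and $|\arg(1-\rho)|$ are less than $\pi/6$. So $\rho$ lies in the open rhombus with vertices $0$, $1$, $\frac12\pm\frac{i}{2\sqrt3}$, which is contained in $\Gamma$.

We have $\varphi_\lambda'(\eta)=\lambda\rho^2$ and
$$1-|\eta|^2=|1-\eta|^2(2\alpha-1),\qquad1-|\rho|^2=\lambda|\rho|^2|1-\eta|^2(2\alpha+\lambda).$$
Hence $d\nu(\rho)=\lambda J\,d\nu(\eta)$ in both cases. Since $\varphi_\lambda$ is injective,
$$\int_\Omega J\,|f(\rho\psi)|^p\,d\nu(\eta)\le\lambda^{-1}U_f(\psi)^p .$$
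Raise this to the power $q/p$, multiply by $|\psi|^2$, and apply Lemma 1. ∎

**Proof of the upper bound in Theorem A(1).** Here $C$ denotes absolute constants. Where $|\rho\psi|\ge\frac14$ we have $W\ge4^{-4}$. Elsewhere $|f(\rho\psi)|\le C\|f\|$ by (2). Therefore
$$|\rho\psi f(\rho\psi)|\le4^4\,W|f(\rho\psi)|+C|\rho\psi|\,\|f\| .$$
Jensen's inequality and Lemma 4 with $f=1$ give
$$\|\rho\psi\|\le\|(4W)^{1/3}\|\le(4\|W\|)^{1/3}\le4^{1/3}\lambda^{-\sigma/3}.$$
Since $|m|\le7$, we obtain
$$\|m\rho\psi f(\rho\psi)\|\le C(\lambda^{-\sigma}+\lambda^{-\sigma/3})\|f\| . \tag{8}$$
By Lemma 3 and Minkowski's inequality,
$$\|\mathcal H\|\le C\big(\beta(\sigma)+\beta(\sigma/3)\big)\le4C\beta(\sigma),$$
where the last step uses $\sin3x\le3\sin x$ for $0\le x\le\pi$. ∎

The lower bound in part 1 follows from part 2.

## 5. The essential norm and the spectral radius

We localize at $z=1$, following the strategy of [8]. The required compact operators are averages of dilations.

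**Lemma 5.** *For $R<1$ and $\varepsilon>0$ there is a compact operator $K$ on $AT^q_p$ such that*
$$\|f-Kf\|\le\|1_{|z|>R}\,f\|+3\varepsilon\|f\|\qquad(f\in AT^q_p).$$

*Proof.* Let $s=\min(p,q)$ and choose $n$ with $n^{1/s-1}\le\varepsilon$. Put $R_1=R$. Using (2) and Cauchy's estimates, choose successively $r_j<1$ and $R_{j+1}\in(R_j,1)$ so that, for all $f$,
$$\|1_{|z|\le R_j}(f-D_{r_j}f)\|\le\varepsilon\|f\|,\qquad\|1_{|z|>R_{j+1}}D_{r_j}f\|\le\varepsilon\|f\| .$$
Up to an error of norm at most $2\varepsilon\|f\|$, the function $f-D_{r_j}f$ equals
$$1_{|z|>R_j}f-1_{R_j<|z|\le R_{j+1}}D_{r_j}f .$$
The last terms have disjoint supports for $j=1,\dots,n$. By (4), their sum has norm at most $n^{1/s}\|f\|$. So $K=\frac1n\sum_{j=1}^nD_{r_j}$ has the required property. ∎

**Proof of Theorem A(2).** *Upper bound.* Put
$$N=\frac{|m\rho\psi|}{W},\qquad N_\delta(\lambda)=\sup\{N:|1-\eta\zeta|<\delta\}.$$
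Since $\overline\Gamma\cap\mathbb T=\{1\}$, the convergence $\eta\zeta\to1$ forces $\eta\to1$, $\zeta\to1$ and $\alpha\to\infty$. For fixed $\lambda$, the quantities $\rho,\psi,m,J$ then tend to $1$. Hence $N_\delta(\lambda)\to1$ as $\delta\to0$.

By Lemmas 3 and 4 and by (8), $\|1_{|1-z|<\delta}\mathcal Hf\|\le\beta_\delta\|f\|$, where
$$\beta_\delta=\int_0^\infty\min\big\{N_\delta(\lambda)\lambda^{-\sigma},\ C(\lambda^{-\sigma}+\lambda^{-\sigma/3})\big\}\frac{d\lambda}{1+\lambda}.$$
By dominated convergence, $\beta_\delta\to\beta$.

For $|1-z|\ge\delta$, Lemma 2(a) gives $|\mathcal Hf(z)|\le\frac2\delta\int_0^1|f|\,dt\le C_{\delta,p,q}\|f\|$. Applying Lemma 5 to $\mathcal Hf$, we obtain
$$\|\mathcal H\|_e\le\|\mathcal H-K\mathcal H\|\le\beta_\delta+C_{\delta,p,q}\,\nu\{|\eta|>R\}^a+3\varepsilon\|\mathcal H\| .$$
Let $\varepsilon\to0$, then $R\to1$, then $\delta\to0$. This gives $\|\mathcal H\|_e\le\beta$.

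*Lower bound.* We use the test functions $f_\tau(z)=(1-z)^{-\tau}$, $0<\tau<1$, as in [6, 3]. Comparing Taylor coefficients shows that
$$\int_0^1\frac{t^{\tau-1}(1-t)^{-\tau}}{1-tz}\,dt=\beta(\tau)f_\tau(z). \tag{9}$$
Since $0\le t^{\tau-1}-1\le t^{\tau-1}(1-t)$ and $|1-tz|\ge1-t$, it follows that
$$|\mathcal Hf_\tau-\beta(\tau)f_\tau|\le\beta(\tau)\quad\text{on }\mathbb D .$$

For $\tau>a$, the $L^p$ norm of $f_\tau$ along the radius at angle $\theta$ is comparable to $|\theta|^{a-\tau}$. So $f_\tau\in AT^q_p$ for $a<\tau<\sigma$, while $f_\sigma\notin AT^q_p$. By Fatou's lemma, $\|f_\tau\|\to\infty$ as $\tau\uparrow\sigma$.

The unit vectors $f_\tau/\|f_\tau\|$ therefore tend weakly to zero, and their images under $\mathcal H-\beta$ tend to zero in norm. Hence $\|\mathcal H\|_e\ge\beta$, and $\beta$ belongs to the spectrum.

*Spectral radius.* If $|\omega|>\beta=\|\mathcal H\|_e$, then $\omega-\mathcal H$ is Fredholm of index zero. Suppose $\mathcal Hf=\omega f$. The number $Q=\sup_{0\le t<1}(1-t)^\sigma|f(t)|$ is finite by Lemma 2(a). By (9) with $\tau=\sigma$, we have $|\omega|Q\le\beta Q$. So $Q=0$ and $f=0$. Thus $\omega-\mathcal H$ is invertible. ∎

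## 6. The exact norm

Let $\mathbb P$ be the probability measure $\beta^{-1}\lambda^{-\sigma}(1+\lambda)^{-1}d\lambda$ on $(0,\infty)$, with expectation $\mathbb E$. Hölder's inequality and (4) give the following principle. A related averaging against this density is used for Bergman spaces in [11].

**Lemma 6.** *Let $1<s\le\min(p,q)$ and $s'=s/(s-1)$. Let $N_\lambda,g_\lambda$ be nonnegative functions of $(\eta,\zeta)$ with $\|g_\lambda\|\le\|f\|$ for all $\lambda$. If*
$$|\mathcal Hf(\eta\zeta)|\le\beta\,\mathbb E[N_\lambda g_\lambda]\qquad\text{and}\qquad\mathbb E[N_\lambda^{s'}]\le1$$
*at almost every $(\eta,\zeta)$, then $\|\mathcal Hf\|\le\beta\|f\|$.* ∎

We already know that $\|\mathcal H\|\ge\beta$, so only upper bounds remain.

### Proof of Theorem A(3)

If $q\ge p(p-1)$, then either $p>2$ and $q>p$, or $p\le2<q$. So $q>2$ in all cases under consideration. Put
$$s=\min(p,q),\qquad\vartheta=1-\frac1s,\qquad\gamma=1-2a-(1-\sigma)\vartheta .$$

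*Step 1: the path.* Fix $\varepsilon\in[0,1)$. For $0<r<1$ define
$$\xi=\frac{1-r}{r+\varepsilon(1-r)},\qquad R=\frac1{1+\xi}.$$
Then $r\le R<1$ and $\xi'(r)=-(r+\varepsilon(1-r))^{-2}$. The path
$$t(\lambda)=(1-\lambda\xi)\psi,\qquad0\le\lambda\le1/\xi,$$
runs from $1$ to $0$ in $\overline{\mathbb D}$. Direct computation gives
$$-t'(\lambda)=R^{-1}(1-R\zeta)\psi^2,\qquad1-R\zeta t=(1+\lambda)(1-R\zeta)\psi .$$
The map $w\mapsto(1-Rw)/(1-rw)$ sends $\overline{\mathbb D}$ onto the disc with diameter $[\frac{1-R}{1-r},\frac{1+R}{1+r}]$. Hence Cauchy's theorem gives, for polynomials $f$,
$$|\mathcal Hf(r\zeta)|\le\frac{1+R}{(1+r)R}\int_0^{1/\xi}\big|\psi\,f((1-\lambda\xi)\psi)\big|\,\frac{d\lambda}{1+\lambda}. \tag{10}$$

Set
$$g_\lambda=\lambda^\sigma|\xi'|^a|\psi|^{2b}\,|f((1-\lambda\xi)\psi)|\,1_{\lambda\xi<1}.$$
The substitution $r\mapsto1-\lambda\xi(r)$, followed by Lemma 1, shows that $\|g_\lambda\|\le\|f\|$. Since $q>2$, we have $|\psi|\le|\psi|^{2b}$. By (10) and Lemma 6, it suffices to choose $\varepsilon$ so that
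$$M(r):=\frac{1+R}{(1+r)R}\,|\xi'|^{-a}\,\mathbb P(\lambda<1/\xi)^\vartheta\le1\qquad(0<r<1).$$

The substitution $\lambda=Rv/(1-Rv)$ gives
$$\mathbb P(\lambda<1/\xi)=R^{1-\sigma}\Phi(R),\qquad\Phi(R)=\frac1\beta\int_0^1v^{-\sigma}(1-Rv)^{\sigma-1}dv .$$
The function $\Phi$ is increasing and $\Phi(1)=1$. It is log-convex, being an integral of log-convex functions of $R$. With $y=1-R$ we have $1-r=y/(1-\varepsilon y)$, and so
$$M=\frac{(1-y/2)(1-\varepsilon y)^{1-2a}}{1-(\frac12+\varepsilon)y}\;R^{-\gamma}\,\Phi(R)^\vartheta . \tag{11}$$

*Step 2: the case $\gamma\le0$.* Take $\varepsilon=0$. Then (11) gives $M=R^{-\gamma}\Phi(R)^\vartheta\le1$. This covers $q\ge p(p-1)$, since then $s=p$ and $\gamma=b(1-a)-a^2\le0$.

*Step 3: the case $\gamma>0$ and $q\ge5$.* Note that $\gamma>0$ implies $a<\frac12$. The logarithm of the first factor in (11) is
$$\sum_{n\ge1}\Big[(\tfrac12+\varepsilon)^n-2^{-n}-(1-2a)\varepsilon^n\Big]\frac{y^n}{n},$$
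and all its coefficients are nonnegative. Thus $\log M$ is a convex function of $y\in[0,1/(1+\varepsilon)]$ when $\varepsilon>0$. It vanishes at $y=0$. So we need only check the other endpoint, $r=0$, where
$$M(0)=(1+2\varepsilon)\,\varepsilon^{2a-1}\,\mathbb P(\lambda<\varepsilon)^\vartheta .$$

The elementary inequality $\sin\pi\sigma\le4\sigma(1-\sigma)$ gives
$$\mathbb P(\lambda<\varepsilon)\le\frac{\varepsilon^{1-\sigma}}{(1-\sigma)\beta}\le\frac{4\sigma}{\pi}\varepsilon^{1-\sigma}.$$
With $\ell=\log(1/\varepsilon)$, it therefore suffices to show that
$$\Delta:=\frac{\log(1+2\varepsilon)+(1-2a)\ell}{\vartheta}-(1-\sigma)\ell+\log\frac{4\sigma}\pi\le0 .$$
For fixed $a$ and $\varepsilon$, this expression increases with $\sigma$ and decreases with $\vartheta$. Since $q\ge5$, we may replace $\sigma$ by $\tau=a+\frac15$ and $\vartheta$ by $\min\{\frac45,1-a\}$.

If $a\le\frac15$, take $\varepsilon=\frac1{10}$. Maximizing over $\tau>0$, we get
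$$\Delta\le\tfrac54\log\tfrac65+\big(\tfrac34-\tfrac32\tau\big)\ell+\log\frac{4\tau}\pi\le\tfrac54\log\tfrac65+\tfrac34\ell-1+\log\frac8{3\pi\ell}.$$
The right side is less than $0.23+1.73-1-0.99<0$.

If $a\ge\frac15$, take $\varepsilon=e^{-3}$, so that $\log(1+2\varepsilon)<0.1$. Using $0.1-3a^2<0$ and $\log2\tau\le2a-\frac35$, we get
$$\Delta\le\frac{0.1-3a^2}{1-a}+\frac35+\log\frac{4\tau}\pi\le\frac54(0.1-3a^2)+2a+\log\frac2\pi .$$
The right side is less than $\frac18+\frac4{15}-0.45<0$. ∎

### Proof of Theorem A(4)

Here $a,b\le\frac18$. We apply Lemma 6 with
$$s=8,\qquad g_\lambda=\lambda^\sigma W|f(\rho\psi)|,\qquad N=|m\rho\psi|/W .$$
By Lemmas 3 and 4, it remains to prove that $\mathbb E[N^{8/7}]\le1$ for each $(\eta,\zeta)$.

Recall that $0<h<\frac98$. Put
$$t=h\lambda,\qquad k(t)=(1+t)^{-5/7},\qquad v=\frac{h+t}{t+3/16}\le6 .$$
Lemma 3 gives
$$|m|\le1+\frac{h+t}{t+3/4-h/2}\le1+v .$$
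Together with (7) and $|\psi|\le1$, this yields
$$N\le(1+t)^{3a-1}(1-2h/3)^{-a}(1+v),$$
and hence
$$N^{8/7}\le k(t)\,(1-2h/3)^{-1/7}(1+v)^{8/7}.$$

Since $4^{1/7}<1.22$ and $7^{8/7}<9.25$, convexity gives
$$(1-2h/3)^{-1/7}\le\min\{1.22,\ 1+0.2h\},\qquad(1+v)^{8/7}\le1+1.375v .$$
So $N^{8/7}\le k(t)(1+0.2h+1.68v)$, and
$$\beta h^{-\sigma}\big(\mathbb E[N^{8/7}]-1\big)\le\int_0^\infty\Big[-\frac{1-k}{h+t}+\frac{0.2\,hk}{h+t}+\frac{1.68\,k}{t+3/16}\Big]t^{-\sigma}dt . \tag{12}$$

We estimate the three terms using
$$\frac1{h+t}\ge\frac{8}{9(1+t)},\qquad\frac h{h+t}\le\frac{9}{8(1+t)},\qquad\frac k{t+3/16}\le\frac k{1+t}+\frac1{t+3/16}-\frac1{1+t}.$$
Chebyshev's integral inequality for oppositely monotone functions gives
$$L:=\int_0^\infty\frac{k(t)\,t^{-\sigma}}{1+t}\,dt=\int_0^1u^{-\sigma}(1-u)^{\sigma-2/7}du\le\frac1{(1-\sigma)(\frac57+\sigma)}\le\frac75 .$$
Also $(16/3)^\sigma\le(16/3)^{1/8}<1.233$ and $\beta>1/\sigma\ge8$. The right side of (12) is therefore at most
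$$-\tfrac89(\beta-L)+0.225L+1.68\,(L+0.233\beta)\le-0.49\beta+2.8L<0 .$$
Thus $\mathbb E[N^{8/7}]\le1$, which completes the proof of Theorem A. ∎
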